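\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Loss-induced freezing of the momentum distribution\\ of the quenched unitary Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve, with controlled errors, the dissipative nonlinear Schr\"odinger equation for a harmonically trapped Bose gas quenched to unitarity. Simulations [{\em Few-Body Syst.} {\bf 56}, 801 (2015)] suggested that its low-momentum distribution becomes quasi-stationary after a long transient. We prove that this happens in the Thomas-Fermi limit and obtain the stationary distribution explicitly. Its shape depends only on the ratio of chemical potential to loss rate. With three-body losses it is approached as $t^{-1/3}$, and this exponent is exact. With scale-invariant losses it is given by a Bessel function of complex order. It lasts until a time of order $\hbar/(m\omega^2R^2)$, where $R$ is the cloud radius. We also prove that at late times three-body losses leave at most $(\pi/4+o(1))\,a_H^3\ln(\omega t)/\sqrt{L_3t}$ atoms in any spherical cloud of finite energy. The best earlier estimate gives $t^{-1/5}$, and the new power is optimal.

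\medskip\noindent{\bf Keywords} Unitary Bose Gas $\cdot$ Three-Body Losses $\cdot$ Nonlinear Schr\"odinger Equation $\cdot$ Momentum Distribution
\end{abstract}

\section{Introduction}

Several experiments have quenched a degenerate Bose gas to unitarity, where the s-wave scattering length $a_s$ diverges \cite{makotyn,klauss,eigen17,eigen18}. At momenta of order $k_B=(6\pi^2n)^{1/3}$ the momentum distribution saturates before most atoms are lost. In a box the saturation time grows as $1/k$ when $k$ is lowered, and no clear plateau is seen below $0.8\,k_B$ \cite{eigen18}. Many-body theories \cite{yin,sykes,rancon,colussi} address this part of the distribution, which consists of atoms scattered out of the condensate.

Lower momenta probe the trapped condensate as a whole. Ancilotto, Rossi, Salasnich and Toigo \cite{anci} studied them by integrating a nonlinear Schr\"odinger equation (NLSE) with a Monte Carlo equation of state \cite{rossi} and a three-body loss term. For $k\le0.3\,k_B$ their distribution appeared to settle after 700--800 $\mu$s and changed again later. They also found a fast and a slow stage in the decay of the atom number $N(t)$. To our knowledge the form of this distribution, the law of the transient and the lifetime of the plateau have not been determined since.

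The rigorous theory of such equations starts with Antonelli and Sparber \cite{as}. Antonelli, Carles and Sparber \cite{acs} proved that in a $d$-dimensional trap a loss rate proportional to $n^\alpha$ gives $N(t)=O(t^{-2/((d+2)\alpha)})$, and left the sharpness of this rate open. Their theorem is stated for energy-subcritical losses. Its proof extends to the borderline case $d=3$, $\alpha=2$ and gives $t^{-1/5}$. Recently Shakarov \cite{shakarov} obtained the sharp decay, and the flattening of the density, for nearly uniform states on a ring with weak losses.

Here we treat the strongly inhomogeneous cloud of Ref.~\cite{anci}. We first show that the kinetic term can be dropped with an error that grows only polynomially in time (Theorem~\ref{th:frozen}). This gives our main result, Theorem~\ref{th:main}, which determines the stationary distribution, its transient and its end. We then lower the late-time bound for spherical clouds from $t^{-1/5}$ to $t^{-1/2}\ln t$ and show in what sense this is optimal (Theorem~\ref{th:late}). All results concern the single-orbital NLSE, which does not describe noncondensed atoms.

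\section{Method}

We consider the dissipative NLSE
\beq
i\hbar\,\partial_t\Psi=\Big[-\frac{\hbar^2\nabla^2}{2m}+\frac12m\omega^2r^2+\mu(n)-\frac{i\hbar}{2}\Gamma(n)\Big]\Psi ,\qquad n=|\Psi|^2 .
\label{nlse}
\eeq
At unitarity $\mu=\frac53\xi\,\hbar^2(6\pi^2n)^{2/3}/2m$, with $\xi\simeq0.70$ \cite{rossi}. The loss rate per atom is $\Gamma\propto n^\alpha$. The case $\alpha=2$, $\Gamma=L_3n^2$, is that of Ref.~\cite{anci}. We also treat $\alpha=2/3$, the scaling later measured at unitarity \cite{klauss,eigen17}.

Before the quench the gas is in the Gross-Pitaevskii ground state, with Thomas-Fermi radius $R$ and central Thomas-Fermi density $n_c$. We measure lengths in units of $R$ and set $\phi=\Psi/\sqrt{n_c}$ and $s=t/\tau$, with $\tau=1/(\alpha\Gamma(n_c))$. Then
\beq
i\partial_s\phi=\Big[-\frac\epsilon2\nabla^2+W+\mu(n)-\frac i2\Gamma(n)\Big]\phi ,
\label{scaled}
\eeq
where now $n=|\phi|^2$, $W=\kappa r^2/2$, $\mu=\beta n^{2/3}$ and $\Gamma=n^\alpha/\alpha$. In terms of the physical quantities,
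\beq
b\equiv\alpha\beta=\frac{\mu(n_c)}{\hbar\Gamma(n_c)},\qquad
\kappa=\frac{m\omega^2R^2\tau}{\hbar},\qquad
\epsilon=\kappa\eta^2,\qquad \eta=\frac{a_H^2}{R^2},
\eeq
with $a_H=\sqrt{\hbar/m\omega}$. The Thomas-Fermi limit is $\eta\to0$. We write $\|\cdot\|_p$ for the $L^p$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\Sigma$ for the space of functions with $\phi,\nabla\phi,r\phi\in L^2$. The energy is
\[
E=\int\Big[\frac\epsilon2|\nabla\phi|^2+Wn+F(n)\Big]d^3{\bf r},\qquad F(n)=\int_0^n\mu(y)\,dy .
\]

The balance laws we need are those of Refs.~\cite{as,acs}. We recall their derivation, allowing any $\mu\in C^1(0,\infty)$ with
\beq
0\le\mu(n)\le C_\mu n^{2/3},\qquad n|\mu'(n)|\le C_\mu n^{2/3}.
\label{eos}
\eeq
This class also contains smooth crossovers from the Gross-Pitaevskii to the unitary regime. Replace $n$ by $\min(n,n_{\max})$ in $\mu$ and $\Gamma$. The nonlinearity becomes Lipschitz on $L^2$, so smooth decaying data give global strong solutions, which obey
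\[
\frac{dE}{ds}=-\int\Big[\frac\epsilon2\Gamma|\nabla\phi|^2+\frac\epsilon4\Gamma'|\nabla n|^2+(W+\mu)\Gamma n\Big].
\]
They are bounded in $\Sigma$, their time derivatives are bounded in the dual of $\Sigma$, and $\Sigma$ is compactly embedded in $L^2$. Removing the cutoff therefore gives, for each $\phi_0\in\Sigma$, a solution that is bounded in $\Sigma$ and continuous in $L^2$. With ${\bf j}=\im(\bar\phi\nabla\phi)$ it satisfies
\begin{gather}
\partial_sn+\epsilon\nabla\cdot{\bf j}=-n\Gamma(n),\label{cont}\\
E(s)+\int_0^s\!\!\int\big(W+\mu(n)\big)\,n\Gamma(n)\le E(0),\label{energy}
\end{gather}
the second by Fatou's lemma. For $\alpha=2$, the symmetric part of the derivative of $z\mapsto-(i\mu+\Gamma/2)z$ is at most $n|\mu'|-\Gamma/2$. This is bounded above, so Gronwall's lemma in $L^2$ gives uniqueness. For $\alpha=2/3$ uniqueness is the usual subcritical one \cite{acs,cazenave}. In particular $E$ is nonincreasing and spherical symmetry is preserved.

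We now return to $\mu=\beta n^{2/3}$. If the kinetic term is dropped, as in the Raman-Nath approximation, the solution with initial value $\sqrt{\rho_0}$ is $\chi=\sqrt\rho\,e^{i\theta}$, where
\beq
\rho=\frac{\rho_0}{(1+s\rho_0^\alpha)^{1/\alpha}},\qquad
\theta=-sW-\int_0^s\mu(\rho)\,ds'=-sW+\Theta(\rho_0)-\Theta(\rho).
\label{chi}
\eeq
Here $\Theta'=-\mu/(n\Gamma)$, that is
\beq
\Theta(n)=\tfrac34\,b\,n^{-4/3}\quad(\alpha=2),\qquad \Theta(n)=-b\ln n\quad(\alpha=2/3).
\label{Theta}
\eeq
To compare $\phi$ with $\chi$ we use the relative energy
\[
{\cal H}=\frac\epsilon2\|\nabla\phi\|^2+\int F(n|\rho),\qquad F(n|\rho)=F(n)-F(\rho)-\mu(\rho)(n-\rho)\ge0 .
\]
Functionals of this kind are standard in hydrodynamic limits \cite{brenier,linzhang}. The point here is that the losses dissipate ${\cal H}$, so that no exponential factor appears.

\begin{theorem}\label{th:frozen}
Let $\phi_0\in\Sigma$, $\sqrt{\rho_0}\in\Sigma$, $0\le\rho_0\le1$ and $\Lambda=\|\nabla\rho_0^{2/3}\|_\infty<\infty$. Put
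\begin{align*}
M&=\sqrt{2\kappa E(0)}+\kappa\|r\sqrt{\rho_0}\|+\beta\Lambda\big(\|\phi_0\|+\|\sqrt{\rho_0}\|\big),\\
Y(s)&=\sqrt{{\cal H}(0)}+\sqrt{\epsilon/2}\,\big(\|\nabla\sqrt{\rho_0}\|+Ms\big).
\end{align*}
Then for all $s\ge0$
\beq
\|\phi(s)-\chi(s)\|\le\|\phi_0-\sqrt{\rho_0}\|+\big(\sqrt{2s}+2\sqrt\beta\,s^{5/6}\big)Y(s).
\label{error}
\eeq
\end{theorem}

\begin{proof}
For $p>0$ we have $\partial\rho^p/\partial\rho_0^p=(\rho/\rho_0)^{p+\alpha}\le1$. Hence $|\nabla\mu(\rho)|\le\beta\Lambda$ and $|\nabla\sqrt\rho|\le|\nabla\sqrt{\rho_0}|$, and Eq.~(\ref{chi}) gives $\frac\epsilon2\|\nabla\chi\|^2\le Y^2$. Set $V=W+\mu(\rho)$. Since $\kappa\|r\phi\|^2\le2E(0)$, we also have $\|\phi\nabla V\|\le M$.

Write ${\cal H}=E-\int Vn+\int[\rho\mu(\rho)-F(\rho)]$. Apply Eq.~(\ref{energy}) to the first term, Eq.~(\ref{cont}) to the second (truncating $W$ and passing to the limit), and use $\partial_s\rho=-\rho\Gamma(\rho)$. The loss terms containing $W$ cancel, and
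\[
{\cal H}(s)\le{\cal H}(0)-\int_0^s\!\!\int\big(\epsilon\,{\bf j}\cdot\nabla V+B\big),\qquad
B=\int_\rho^n\big[n\Gamma(n)\mu'(y)-\rho\Gamma(\rho)\mu'(\rho)\big]dy .
\]
The functions $y\Gamma(y)$ and $y\Gamma(y)\mu'(y)\propto y^{\alpha+2/3}$ are increasing. The integrand of $B$ therefore has the sign of $n-\rho$, so $B\ge0$. Moreover $\epsilon|\int{\bf j}\cdot\nabla V|\le M\sqrt{2\epsilon{\cal H}}$. Integrating this inequality gives ${\cal H}(s)\le Y(s)^2$.

Next let $d=\|\phi-\chi\|$ and subtract the equations for $\phi$ and $\chi$. The trap does not contribute to the derivative of $d^2$. The losses decrease it, because $\Gamma(|z|^2)z$ is the gradient of a convex function of $z$. What remains is
\[
\frac12\frac{d}{ds}d^2\le\frac\epsilon2\|\nabla\phi\|\,\|\nabla\chi\|+\int\big(\mu(n)-\mu(\rho)\big)\im(\bar\phi\chi).
\]
We have $|\im(\bar\phi\chi)|\le\sqrt\rho\,|\phi-\chi|$ and, with $z=(n/\rho)^{1/3}$,
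\[
\tfrac52\mu(\rho)F(n|\rho)-\rho\big(\mu(n)-\mu(\rho)\big)^2=\tfrac12\beta^2\rho^{7/3}z^2(z-1)^2(3z+4)\ge0 .
\]
Since $\mu(\rho)\le\beta(1+s)^{-1/3}$, it follows that
\[
\frac12\frac{d}{ds}d^2\le Y^2+\sqrt{5\beta/2}\;s^{-1/6}\,Y\,d .
\]
As $Y$ is increasing, $d\le(d(0)^2+2sY^2)^{1/2}+\frac65\sqrt{5\beta/2}\,s^{5/6}Y$. This implies Eq.~(\ref{error}).
\end{proof}

The Thomas-Fermi profile $\nu=(1-r^2)_+$ is too singular at its edge for Theorem~\ref{th:frozen}, so we smooth it. Until Theorem~\ref{th:late}, constants depend only on $b$ unless stated otherwise.

\begin{lemma}\label{le:ground}
Let $\kappa\le1$ and $\eta\le1/3$, and let $\phi_0>0$ be the Gross-Pitaevskii ground state. Let $\chi$ be given by Eq.~(\ref{chi}) with $\rho_0=\nu$. Then $\|\phi(s)-\chi(s)\|\le Cs^{-5/4}$ for $1\le s\le\eta^{-1/4}$.
\end{lemma}

\begin{proof}
After completing a square, $n_0=\phi_0^2$ minimizes
\[
{\cal G}=\int\Big[\eta^2|\nabla\sqrt n|^2+\tfrac12(n-\nu)^2+(r^2-1)_+\,n\Big]
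\]
subject to $\int n=\int\nu$. Put $h=\eta^{2/3}$, $\ell=\ln(1/\eta)$ and $\nu_h=\min(\nu,\nu^2/h)$. Direct integration gives
\[
\|\nabla\sqrt{\nu_h}\|^2\le C\ell,\quad \|\nu-\nu_h\|^2\le Ch^3,\quad \|\nu-\nu_h\|_1\le Ch^2,\quad \|\nabla\nu_h^{2/3}\|_\infty\le Ch^{-1/3}.
\]
Using the normalized $\nu_h$ as a trial density, we find $\min{\cal G}\le C\eta^2\ell$. Thus $\|\nabla\phi_0\|^2\le C\ell$ and $E(0)\le C$. Also $\|n_0-\nu_h\|_p\le C\eta\sqrt\ell$ for $p=2$, for $p=1$ (treat $r<2$ and $r>2$ separately), and hence for $p=5/3$.

Apply Theorem~\ref{th:frozen} with $\rho_0=\nu_h$. We have $|\phi_0-\sqrt{\nu_h}|^2\le|n_0-\nu_h|$ and $F(n_0|\nu_h)\le\frac35\beta|n_0-\nu_h|^{5/3}$. Therefore ${\cal H}(0)\le C(\eta\sqrt\ell)^{5/3}$, $M\le C\eta^{-2/9}$ and $Y\le C\eta^{7/9}s$. Replacing $\nu_h$ by $\nu$ changes $\chi$ only where $\nu<h$, and by at most $Ch$ in norm. Altogether
\[
\|\phi-\chi\|\le C\big(\eta^{1/2}\ell^{1/4}+\eta^{7/9}s^{11/6}\big).
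\]
For $\eta\le s^{-4}$ the two terms are at most $Cs^{-4/3}$ and $Cs^{-23/18}$.
\end{proof}

\section{Analytical results}

Equation (\ref{chi}) shows why a stationary distribution forms. The losses flatten the density, so $\Theta(\rho)$ becomes a global phase, while $\Theta(\nu)$ stays imprinted on the cloud. With $k$ in units of $1/R$, we study the normalized momentum distribution
\[
P({\bf k},s)=\frac{1}{(2\pi)^3\|\phi\|^2}\Big|\int\phi({\bf r},s)\,e^{-i{\bf k}\cdot{\bf r}}\,d^3{\bf r}\Big|^2
\]
and compare it with
\beq
P_\sigma(k)=\frac{3}{32\pi^4}\Big|\int_{r<1}\exp\Big(i\Theta(1-r^2)-\frac{i\sigma r^2}{2}-i{\bf k}\cdot{\bf r}\Big)d^3{\bf r}\Big|^2 .
\label{Psigma}
\eeq

\begin{theorem}\label{th:main}
Under the assumptions of Lemma~\ref{le:ground}, let $1\le s\le\eta^{-1/4}$ and $\sigma=\kappa s$.
\begin{enumerate}
\item[(a)] The atom number obeys $\|\phi\|^2=\frac{4\pi}{3}s^{-1/\alpha}[1+O(s^{-1/2})]$. Moreover $\|P-P_\sigma\|_1\le Cs^{-1/12}$ for $\alpha=2$, and $\|P-P_\sigma\|_1\le Cs^{-1/2}$ for $\alpha=2/3$.
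\item[(b)] One has $\|P_\sigma-P_0\|_1\le C\sigma$, whereas $\int_{k<K}P_\sigma\,d^3{\bf k}\to0$ as $\sigma\to\infty$ for every $K$.
\item[(c)] For $\alpha=2$ and $\sigma\le\sigma_0$,
\beq
\int_{k<K}\big|P-P_\sigma-s^{-1/3}Q_\sigma\big|\,d^3{\bf k}\le C(b,K,\sigma_0)\,s^{-1/2},
\label{transient}
\eeq
with $Q_\sigma$ given by Eq.~(\ref{Q}) below. The function $Q_0(k)$ has only isolated zeros.
\item[(d)] For $\alpha=2/3$,
\beq
P_0(k)=\frac{3b}{4\sinh\pi b}\,\frac{|J_{3/2+ib}(k)|^2}{k^3}.
\label{bessel}
\eeq
\end{enumerate}
\end{theorem}

\begin{proof}
We use two elementary facts. First, if $\|f-g\|\le\delta\|g\|$, then by Plancherel's theorem the normalized momentum distributions of $f$ and $g$ differ by at most $4\delta$ in $L^1$. Second, inside the unit ball $d^3{\bf r}=2\pi r\,d\nu\le2\pi\,d\nu$ for spherical functions.

(a) Put $\zeta=1/(s\nu^\alpha)$. Up to a global phase, $s^{1/(2\alpha)}\chi=f_s(\nu)e^{-i\sigma r^2/2}$ for $r<1$, with
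\begin{align}
f_s&=(1+\zeta)^{-1/4}e^{i\vartheta_s},\quad \vartheta_s=\Theta(\nu)-\tfrac34b\,s^{2/3}\big[(1+\zeta)^{2/3}-1\big] &&(\alpha=2),\label{f2}\\
f_s&=(1+\zeta)^{-3/4-3ib/2}\,e^{i\Theta(\nu)} &&(\alpha=2/3).\nonumber
\end{align}
For $\alpha=2$ we have $|f_s-e^{i\Theta}|\le C\min(1,s^{-1/3}\nu^{-2})$, whose $L^2$ norm is $O(s^{-1/12})$. Also $0\le1-|f_s|^2\le\min(1,\zeta)$, whose integral is $O(s^{-1/2})$. For $\alpha=2/3$ we have $|f_s-e^{i\Theta}|\le C\min(1,\zeta)$, whose $L^2$ norm is $O(s^{-3/4})$. By Lemma~\ref{le:ground}, passing from $s^{1/(2\alpha)}\chi$ to $s^{1/(2\alpha)}\phi$ costs $O(s^{-1})$ in the first case and $O(s^{-1/2})$ in the second. This proves (a).

(b) The first claim follows from $|e^{-i\sigma r^2/2}-1|\le\sigma/2$. The Fourier transform of $f(\nu)e^{-i\sigma r^2/2}$ on the unit ball is
\beq
\int_0^1 g(\nu)f(\nu)\,d\nu,\qquad g(\nu)=2\pi\,\frac{\sin kr}{k}\,e^{-i\sigma(1-\nu)/2},\qquad r=\sqrt{1-\nu}.
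\label{radial}
\eeq
For $f=e^{i\Theta}$ it is bounded by $4\pi/3$, and it tends to zero as $\sigma\to\infty$ by the Riemann-Lebesgue lemma. Dominated convergence gives the second claim.

(c) We move the integral (\ref{radial}), with $f=f_s$, to a contour ${\cal C}$. It runs from $0$ to $\frac12e^{-3\pi i/14}$ along a ray, and from there straight to $1$. In the enclosed region $\nu^{-2}$ lies in the closed first quadrant. Hence $|1+\zeta|\ge1$ and
\[
\im\vartheta_s=-\beta\int_0^s\im\,(s'+\nu^{-2})^{-1/3}\,ds'\ge0 .
\]
So $f_s$ is analytic and bounded there, and the deformation is allowed. On the ray, homogeneity of the last integrand gives
\[
\im\vartheta_s\ge c\,|\nu|^{2/3}\min(s,|\nu|^{-2}),\qquad \im\Theta\ge c\,|\nu|^{-4/3}.
\]
The piece $|\nu|<s^{-1/2}$ thus contributes at most $C\int_0^\infty e^{-csu^{2/3}}du=O(s^{-3/2})$. On the rest of ${\cal C}$, Taylor's formula in Eq.~(\ref{f2}) gives
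\[
\Big|f_s-e^{i\Theta}\Big(1-\frac{ib}{2}\,s^{-1/3}\nu^{-2}\Big)\Big|\le Cs^{-2/3}\,|\nu|^{-4}\,e^{-c|\nu|^{-4/3}} .
\]
The Fourier transform is therefore $A_0-\frac{ib}{2}s^{-1/3}A_2+O(s^{-2/3})$, uniformly for bounded $k$ and $\sigma$, where
\[
A_j=\int_{\cal C}g(\nu)\,\nu^{-j}e^{i\Theta(\nu)}\,d\nu .
\]
We take the squared modulus and use Lemma~\ref{le:ground} and the atom number in (a). This gives Eq.~(\ref{transient}) with
\beq
Q_\sigma=\frac{3b}{32\pi^4}\,\im\big(\bar A_0A_2\big).
\label{Q}
\eeq

Now let $\sigma=0$. The $A_j$ are even entire functions of $k$. So $Q_0$ has an entire extension, and Eq.~(\ref{Q}) also holds for it at $k=iy$ with $y$ real. It suffices to show that $Q_0(iy)\neq0$ for large $y$. We have
\[
A_j(iy)=\frac{\pi e^y}{y}\Big[\int_{\cal C}\nu^{-j}e^{-y(1-r)+i\Theta(\nu)}\,d\nu+O(e^{-y})\Big].
\]
With $\nu=y^{-3/7}z$ the exponent is $y^{4/7}S_y(z)$, where $S_y\to S(z)=\frac34ib\,z^{-4/3}-z/2$ locally uniformly. On the ray $z=ue^{-3\pi i/14}$,
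\[
S=-e^{-3\pi i/14}\big(\tfrac34b\,u^{-4/3}+\tfrac12u\big).
\]
Thus $\re S$ has its only maximum at $u_*=(2b)^{3/7}$, which is a nondegenerate saddle of $S$. The two ends of ${\cal C}$ are negligible, because $\re(1-r)\ge c|\nu|$ and $\im\Theta\ge c|\nu|^{-4/3}$ on the ray, and $\re(1-r)\ge c$, $\im\Theta\ge0$ on the remaining segment. Shift the contour locally through the nearby saddle of $S_y$. The saddle-point method \cite{olver} then gives $A_0\ne0$ and
\[
A_2/A_0=y^{6/7}u_*^{-2}\,e^{3\pi i/7}\,(1+o(1)).
\]
This ratio is not real, so $Q_0(iy)\neq0$.

(d) For $\re p>-1$ the Fourier transform of $(1-r^2)_+^p$ is $(2\pi)^{3/2}2^p\,p!\,J_{p+3/2}(k)/k^{p+3/2}$ \cite{stein}. Take $p=-ib$ and use $|(ib)!|^2=\pi b/\sinh\pi b$.
\end{proof}

Suppose that $\eta\ll\kappa^4\ll1$, so that the theorem covers times beyond $s=1/\kappa$. By (a) and (b) the distribution takes the stationary form $P_0$ for
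\beq
\tau\ll t\ll\frac{\hbar}{m\omega^2R^2},
\eeq
and afterwards the trap removes it from every bounded range of $kR$. By (c), if $s\to\infty$ with $\kappa s^{4/3}\to0$, then $s^{1/3}\int|P-P_0|$ has a positive limit on every ball of momenta. With three-body losses the transient is thus a power law with exponent exactly $1/3$. For $\alpha=2/3$ the number $b$ does not depend on the density, so Eq.~(\ref{bessel}) is a universal function of $kR$.

The slowness of the transient can also be read from the local wave vector of $\chi$. For $\alpha=2$,
\beq
\nabla\theta=\Big\{2b\,\nu^{-7/3}\big[1-(1+s\nu^2)^{-1/3}\big]-\kappa s\Big\}\,{\bf r}.
\label{local}
\eeq
Near the center, the repulsion has delivered half of its total impulse at $s=7$, and 90\% only at $s=999$. The coefficient of ${\bf r}$ at the center is largest at $1+s=(2b/3\kappa)^{3/4}$.

For the $^{85}$Rb cloud of Ref.~\cite{anci}, with $\omega/2\pi=10$ Hz, one has $R\simeq16$ $\mu$m, $\tau\simeq62$ $\mu$s, $b\simeq3.7$, $\kappa\simeq0.09$ and $\eta\simeq0.044$. The maximum then falls at $t\simeq0.7$ ms, close to the settling time reported there. This is only an estimate, since $\eta$ is not small enough for Theorem~\ref{th:main} to cover that time.

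We turn to the final emptying of the trap, with $\Gamma=L_3n^2$. The cloud now moves, and a finite $a_s$ matters at low density, so we allow any equation of state obeying Eq.~(\ref{eos}). In oscillator units Eq.~(\ref{nlse}) reads
\[
i\partial_t\psi=H\psi+\mu(|\psi|^2)\psi-\frac{i\gamma}{2}|\psi|^4\psi,\qquad H=\frac12(-\nabla^2+r^2),\qquad\gamma=\frac{L_3}{\omega a_H^6},
\]
and $\dot N=-\gamma\|\psi\|_6^6$. Fix $E_0>0$. Let ${\cal N}(t)$ be the supremum of $N(t)$ over all spherical initial states with $E(0)\le E_0$.

\begin{theorem}\label{th:late}
There is $c>0$ such that, as $t\to\infty$,
\beq
\frac{c}{\sqrt{\gamma t}}\le{\cal N}(t)\le\Big(\frac\pi4+o(1)\Big)\frac{\ln t}{\sqrt{\gamma t}} .
\label{late}
\eeq
For $\mu=0$ one has ${\cal N}(t)\ge c\ln t/\sqrt{\gamma t}$. The logarithm therefore cannot be removed in the class (\ref{eos}).
\end{theorem}

\begin{proof}
The idea is that atoms in an s-wave cross the center in every period, however hot the cloud is.

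{\em Linear motion.} The spherical eigenfunctions of $H$ are $e_j=u_j(r)/(\sqrt{4\pi}\,r)$, with $\lambda_j=2j+3/2$ and $\int_0^\infty u_j^2\,dr=1$. Differentiating the spectrum $2j+l+3/2$ with respect to $l$ (Hellmann-Feynman) gives
\beq
\int_0^\infty u_j^2\,r^{-2}\,dr=2\qquad\mbox{for every }j .
\label{two}
\eeq
This known identity underlies the smoothing estimates of Refs.~\cite{chen,suzuki}. The function $u_j'^2+(2\lambda_j-r^2)u_j^2$ has derivative $-2ru_j^2$ and vanishes at infinity. It is therefore at most $2\langle r\rangle\le2\sqrt{\lambda_j}$, and
\beq
u_j(r)^2\le2\min\big(\lambda_j^{1/2}r^2,\;\lambda_j^{-1/2}\big)\qquad\mbox{for }r\le\sqrt{\lambda_j}.
\label{ubound}
\eeq

Let $\psi_L=\sum_jc_je^{-i\lambda_jt}e_j$ have atom number $N$ and mean value $\langle H\rangle=qN$. For $0<\delta<1/2$ let $\Omega$ be the shell $\delta/\sqrt q<r<1/\delta$. Cross terms vanish over a period $\pi$. Equations (\ref{two}) and (\ref{ubound}), together with $\sum_j|c_j|^2\sqrt{\lambda_j}\le N\sqrt q$, give
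\[
\int_0^\pi\!\!\int_\Omega\frac{|\psi_L|^2}{r^2}\ge\pi\sum_j|c_j|^2\Big(2-2\delta\sqrt{\lambda_j/q}-\delta^2\Big)\ge2\pi N(1-2\delta).
\]
Since $\int_\Omega r^{-3}d^3{\bf r}=2\pi\ln(q/\delta^4)$, H\"older's inequality yields
\beq
\|\psi_L\|_X^2\equiv\int_0^\pi\|\psi_L\|_6^2\,dt\ge\frac{2\pi N(1-2\delta)}{[2\pi\ln(q/\delta^4)]^{2/3}} .
\label{reverse}
\eeq

{\em Upper bound.} Consider the interval $[p\pi,(p+1)\pi]$. Let $N_p=N(p\pi)$ and $D=\int\|\psi\|_6^6\,dt$ over this interval, so that $\gamma D=N_p-N_{p+1}\le N_p$ and $\|\psi\|_X\le\pi^{1/3}D^{1/6}$. Let $\psi_L$ be the linear solution that equals $\psi$ at $t=p\pi$.

By Mehler's formula, the endpoint Strichartz estimate \cite{keel} holds for $H$ on bounded time intervals. It bounds $\|\psi-\psi_L\|_X$ by a constant times the $L^2_tL^{6/5}_{\bf r}$ norm of the nonlinear terms. H\"older's and Sobolev's inequalities give
\[
\|\mu\psi\|_{6/5}\le C_\mu N_p^{2/3}\|\psi\|_6,\qquad \big\||\psi|^4\psi\big\|_{6/5}\le CE_0\|\psi\|_6^3 .
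\]
Using $\gamma D\le N_p$ and $N_p\le\frac23E_0$, we obtain
\[
\|\psi_L\|_X\le\pi^{1/3}D^{1/6}\big(1+C_1N_p^{1/3}\big),
\]
where $C_1$ depends only on $C_\mu$, $\gamma$ and $E_0$. Combining this with Eq.~(\ref{reverse}) and $q\le E_0/N_p$,
\beq
N_p-N_{p+1}\ge\frac{2\gamma}{\pi}\,\frac{(1-2\delta)^3\,N_p^3}{\big(1+C_1N_p^{1/3}\big)^6\,\ln^2\!\big(E_0/\delta^4N_p\big)} .
\label{step}
\eeq
Hence $N_p\to0$, uniformly in the initial state.

The function $G(N)=N^{-2}\ln^2N$ is convex on $(0,1)$, with $-G'\ge2N^{-3}\ln^2N$. Since $\delta$ is arbitrary, Eq.~(\ref{step}) gives $G(N_{p+1})-G(N_p)\ge(4/\pi-o(1))\gamma$. Summing over $p$,
\[
\frac{N(t)}{\ln(1/N(t))}\le\Big(\frac\pi2+o(1)\Big)\frac1{\sqrt{\gamma t}} .
\]
Either $N(t)\le t^{-1/2}$ or $\ln(1/N(t))\le\frac12\ln t$. In both cases the upper bound in Eq.~(\ref{late}) follows.

{\em Lower bounds.} Given a large $T$, put $a^2=c_1/\sqrt{\gamma T}$ with $c_1$ small. For $\psi(0)=ae_0$ we have $E\le Ca^2$. Thus $-\dot N\le C\gamma E^3\le C\gamma a^6$, and $N(T)\ge a^2/2$.

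For $\mu=0$ take instead $\psi(0)=a\sum_{i=1}^Je_{4^i}$, with $J=\lfloor\frac14\log_4T\rfloor$. Then $N(0)=Ja^2$, and $E(0)\le Ca^24^J\le E_0$ for large $T$. For $r<1$, summing Eq.~(\ref{ubound}) gives
\[
|\psi_L|\le Ca\min\big(r^{-1/2},2^{J/2}\big).
\]
For $r>1$, Eq.~(\ref{ubound}) and $\|u_j\|_\infty^2\le2\|u_j\|\|u_j'\|=2\sqrt{\lambda_j}$ give $\int_{r>1}e_j^6\le C/\lambda_j$. The corresponding $L^6$ norms are summable along $j=4^i$. Hence $\|\psi_L\|_6^6\le CJa^6$ at all times, and
\[
\frac{d}{dt}\|\psi-\psi_L\|^2\le\gamma\int\big(|\psi|^5|\psi_L|-|\psi|^6\big)\le\gamma\|\psi_L\|_6^6\le C\gamma Ja^6 .
\]
So $\|\psi(T)-\psi_L(T)\|^2\le Cc_1^2N(0)\le N(0)/4$, and $N(T)\ge Ja^2/4$.
\end{proof}

In physical units the upper bound reads
\beq
N(t)\le\Big(\frac\pi4+o(1)\Big)\frac{a_H^3\,\ln(\omega t)}{\sqrt{L_3t}} .
\eeq
Its leading term does not depend on the initial atom number, the initial energy or the equation of state. Unlike the bound of Ref.~\cite{acs}, it requires spherical symmetry.

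The lower bounds concern the worst initial state at each time. For an individual cloud, $N(t)$ is exactly of order $t^{-1/2}$ whenever $E/N$ stays bounded. Indeed, the logarithm in Eq.~(\ref{reverse}) is then bounded, and $-\dot N\le C\gamma E^3\le C'N^3$.

\section{Conclusions}

We have analyzed the dissipative NLSE of the quenched unitary Bose gas without numerical input. In the Thomas-Fermi limit, the quasi-stationary state suggested in Ref.~\cite{anci} exists and is given by Eq.~(\ref{Psigma}) at $\sigma=0$. It is not an equilibrium. The losses erase the density gradient that accelerates the atoms, and the momentum acquired up to that point stays frozen until the trap undoes it. With three-body losses the approach follows the law $t^{-1/3}$, and with scale-invariant losses the limit is the Bessel law (\ref{bessel}). Much later, three-body losses empty a spherical cloud at least as fast as $t^{-1/2}\ln t$.

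We do not claim that the window $s\le\eta^{-1/4}$ is optimal, and we have not decided whether the logarithm in Eq.~(\ref{late}) is needed when $\mu\neq0$. The depletion of the condensate and recombination heating lie outside the model. A comparison with experiment at low momenta will have to include them.

\end{document}
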